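\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{A doubling argument for accelerating invasions\\ with fast diffusion and an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a monostable equation in which fast diffusion competes with a weak Allee effect. Alfaro and Giletti found the rate at which its level sets accelerate by constructing a singular self-similar solution. We give a short proof of their theorem which does not need this solution. The lower bound comes from rescaling and iterating one elementary fact: on a half-line, the density eventually doubles. The upper bound comes from an explicit supersolution.
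\end{abstract}

\section{Introduction}\label{s:intro}

This note deals with the {\it acceleration} of front-like solutions to
\begin{equation}\label{eq}
\partial_t u=\partial_{xx}(u^m)+f(u),\quad t>0,\ x\in\R,
\end{equation}
when $f(s)$ is comparable to $s^\beta$ for small $s$, the initial tail is at most of order $x^{-\alpha}$, and
\begin{equation}\label{range}
0<m<1,\quad \beta>1,\quad m+\frac2\alpha\le\beta<2-m.
\end{equation}
Alfaro and Giletti \cite{AG} proved that the level sets are then located at distance of order $t^\sigma$, where
$$
\sigma:=\frac{\beta-m}{2(\beta-1)}>1.
$$
Our purpose is to give an elementary proof of this result. We first place it among earlier works.

$\bullet$ For KPP nonlinearities ($\beta=1$), exponentially fast propagation may be caused by an algebraic initial tail \cite{HR} or by fast diffusion \cite{KM}, \cite{AV}.

$\bullet$ With an Allee effect ($\beta>1$), the rates become algebraic. Acceleration driven by the initial tail is described in \cite{A} for $m=1$ and in \cite{AG0} for $m\ne1$. The range \eqref{range} was settled in \cite{AG}. There, a self-similar solution of $\partial_tu=\partial_{xx}(u^m)+ru^\beta$, with prescribed blow-up at one end and prescribed decay at the other, is obtained by shooting and matching. Estimates on two derivatives of its profile then allow it to be turned into an accelerating subsolution. For nonlocal diffusion, the analogous rates are obtained in \cite{CGZ}, \cite{BCL}, \cite{ZZ}, also by means of accelerating sub and supersolutions.

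\medskip

We use only the scaling behind the self-similar ansatz of \cite{KM}, \cite{AG}. It shows that a small density $\eta$ on a half-line doubles within a time of order $\eta^{1-\beta}$, while the half-line advances by $\eta^{-(\beta-m)/2}$. As $\beta>1$, the successive doubling times form a convergent geometric series. The density is therefore of order one at a time $t$ of order $\eta^{1-\beta}$, and the distance gained in the very first step is already of order $t^\sigma$.

Our hypotheses are those of \cite{AG}.

\begin{assumption}[Initial condition]\label{ass:u0}
The function $u_0:\R\to[0,1]$ is uniformly continuous, $\liminf_{x\to-\infty}u_0(x)>0$, and there are $\alpha>0$, $\overline C>0$, $x_0>1$ such that $u_0(x)\le\overline Cx^{-\alpha}$ for $x\ge x_0$.
\end{assumption}

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f\in C^1([0,1])$ vanishes at $0$ and $1$ and is positive in between. For some $\beta>1$, $r>0$, $\overline r>0$ and $s_0\in(0,1)$,
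$$
f(s)\ge rs^\beta\ \text{ on }[0,s_0],\qquad f(s)\le\overline rs^\beta\ \text{ on }[0,1].
$$
\end{assumption}

Call a function {\it regular} if it is bounded and continuous on $[0,+\infty)\times\R$, and positive and of class $C^{1,2}$ for $t>0$. The solution $u$ of \eqref{eq} starting from $u_0$ satisfies $0<u<1$ for $t>0$, and is regular by standard parabolic theory; see \cite{HP} and \cite[Section 2]{AG0}. We take nothing else from the literature. The level sets of $u$ are denoted by $E_\lambda(t):=\{x\in\R:u(t,x)=\lambda\}$.

\begin{theo}[Position of the level sets]\label{th:main}
Let Assumptions \ref{ass:u0} and \ref{ass:f} and condition \eqref{range} hold. There are positive constants $z_0$ and $\overline{z_0}$ such that, for all $\lambda\in(0,1)$ and $\ep\in(0,1)$, there is $T_{\lambda,\ep}>0$ for which
\begin{equation}\label{levelset}
\emptyset\ne E_\lambda(t)\subset\big((1-\ep)z_0t^\sigma,\ (1+\ep)\overline{z_0}t^\sigma\big),\quad\forall t\ge T_{\lambda,\ep}.
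\end{equation}
The constant $z_0$ depends only on $m$, $\beta$, $r$, and one may take
\begin{equation}\label{zbar}
\overline{z_0}=\left[(\beta-1)\left(\frac{2m(\beta+m)}{(\beta-m)^2}A^{m-1}+\overline rA^{\beta-1}\right)\right]^\sigma,\qquad
A:=\begin{cases}1&\text{if }m+\frac2\alpha<\beta,\\[2pt] \overline C&\text{if }m+\frac2\alpha=\beta.\end{cases}
\end{equation}
\end{theo}

\begin{rem}
This contains the whole of \cite[Theorem 1.3]{AG}. The general upper bound stated there, $(\overline r\,\overline C^{\beta-1}(\beta-1)t)^{\frac{\beta-m+\ep}{2(\beta-1)}}$, exceeds ours for large $t$. In the case $\alpha\ge\frac2{1-m}$ we have $m+\frac2\alpha\le1<\beta$, so that $\overline{z_0}$ depends only on $m$, $\beta$, $\overline r$, as required. Theorem \ref{th:main} also covers the extension to $\alpha<\frac2{1-m}$ announced in \cite[Remark 1.4]{AG}, whose proof is sketched there.
\end{rem}

Section \ref{s:key} states a growth lemma and the comparison principle. We deduce Theorem \ref{th:main} from them in Section \ref{s:proof}, and prove them in Section \ref{s:actual}. Section \ref{s:match} is not needed for the theorem: it shows that the same method also yields matching constants.

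\section{A key growth lemma}\label{s:key}

The following lemma is a weak form of the classical invasion property, see \cite{AW}, \cite{AG0}. It involves no rate of propagation.

\begin{lem}[Growth on a half-line]\label{lem:growth}
Let $0<a\le b$, and let $F$ be Lipschitz on $[0,b]$ and positive on $(0,b]$. There is $T=T(m,a,b,F)>0$ with the following property. If $U$ is regular, satisfies
$$
\partial_tU\ge\partial_{xx}(U^m)+F(U)\quad\text{wherever } t>0 \text{ and } U<b,
$$
and $U(0,\cdot)\ge a$ on $(-\infty,0]$, then $U(t,\cdot)\ge b$ on $(-\infty,1]$ for all $t\ge T$.
\end{lem}

We use the comparison principle in the form below.

\begin{prop}[Comparison]\label{prop:comp}
Let $v,w\ge0$ be bounded and continuous on $[0,\tau]\times\R$ and locally Lipschitz for $t>0$, and let $F$ be Lipschitz on $[0,\sup v]$. Suppose that, in the open set $\{0<t<\tau,\ v>w\}$, both functions are positive, of class $C^{1,2}$, and satisfy
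$$
\partial_tv-\partial_{xx}(v^m)-F(v)\le0\le\partial_tw-\partial_{xx}(w^m)-F(w).
$$
If $v(0,\cdot)\le w(0,\cdot)$, then $v\le w$ on $[0,\tau]\times\R$.
\end{prop}

\section{Proof of the main result}\label{s:proof}

\subsection{Lower bound in \eqref{levelset}}

We apply Lemma \ref{lem:growth} at successive dyadic levels, each with its own units of time and space, in the spirit of intrinsic scaling \cite{DB}.

\begin{lem}[Repeated doubling]\label{lem:doubling}
There are $K=K(m,\beta,r)>0$ and, for each $\lambda\in(0,1)$, a time $\tau_\lambda>0$ with the following property. If $0<\eta\le s_0/2$, $t_0\ge0$, $X\in\R$ and $u(t_0,\cdot)\ge\eta$ on $(-\infty,X]$, then
$$
u(t,x)>\lambda\quad\text{for all }\ t\ge t_0+K\eta^{1-\beta}+\tau_\lambda,\quad x\le X+\eta^{-\frac{\beta-m}2}.
$$
\end{lem}

\begin{proof}
The regular function
\begin{equation}\label{scaling}
U(t,x):=\eta^{-1}u\big(t_0+\eta^{1-\beta}t,\ X+\eta^{-\frac{\beta-m}2}x\big)
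\end{equation}
satisfies $U(0,\cdot)\ge1$ on $(-\infty,0]$ and, since $2\eta\le s_0$,
$$
\partial_tU-\partial_{xx}(U^m)=\eta^{-\beta}f(\eta U)\ge rU^\beta\quad\text{wherever }U<2.
$$
Let $T_0=T_0(m,\beta,r)$ be the time given by Lemma \ref{lem:growth} for $a=1$, $b=2$, $F(s)=rs^\beta$. In terms of $u$, that lemma gives
$$
u(t_0+T_0\eta^{1-\beta},\cdot)\ge2\eta\quad\text{on }I:=\big(-\infty,X+\eta^{-\frac{\beta-m}2}\big].
$$
Repeat this step with $2\eta,4\eta,\dots$ in place of $\eta$, until the level reached exceeds $s_0/2$. The half-line only grows, and the total time spent is less than
$$
\sum_{k\ge0}T_0(2^k\eta)^{1-\beta}=K\eta^{1-\beta},\qquad K:=\frac{T_0}{1-2^{1-\beta}}.
$$
Hence $u(t_1,\cdot)\ge s_0/2$ on $I$ at some time $t_1\le t_0+K\eta^{1-\beta}$. Let $\tau_\lambda$ be the time given by Lemma \ref{lem:growth} for $a=\frac{s_0}2$, $b=\frac{1+\lambda}2$, $F=f$. Applying that lemma to a translate of $u$, we get $u(t,\cdot)\ge b>\lambda$ on $I$ for all $t\ge t_1+\tau_\lambda$.
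\end{proof}

Fix $x_1$ such that $\inf_{x\le x_1}u_0(x)>0$. Given $t>\tau_\lambda$, define $\eta$ by $K\eta^{1-\beta}+\tau_\lambda=t$. If $t$ is large, then $\eta$ is smaller than both this infimum and $s_0/2$. Lemma \ref{lem:doubling} with $t_0=0$ and $X=x_1$ then yields
\begin{equation}\label{lower}
u(t,x)>\lambda\quad\text{for all }x\le x_1+\Big(\frac{t-\tau_\lambda}K\Big)^\sigma.
\end{equation}
This proves the lower bound, with $z_0:=K^{-\sigma}$.

\subsection{Upper bound in \eqref{levelset}}

As in \cite{HR}, \cite{A}, \cite{AG0}, we let an algebraic tail evolve under a reaction ODE. We take the scale invariant tail $x^{-2/(\beta-m)}$ and absorb the diffusion by enlarging the reaction rate, as is done in \cite{CGZ} for the fractional Laplacian.

Put $p:=\frac1{\beta-1}$, $q:=\frac1\sigma\in(0,1)$ and $B:=(\overline{z_0})^q$. Then $pq=\frac2{\beta-m}\le\alpha$, and by the choice of $A$ there is $x_2>0$ such that $u_0(x)\le Ax^{-pq}$ for $x\ge x_2$. In the region $x>(x_2^q+Bt)^\sigma$, define
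$$
w:=Ay^{-p},\qquad y:=x^q-x_2^q-Bt>0.
$$
We have
\begin{align*}
\partial_{xx}(w^m)&=A^mmpq\left[(mp+1)q\,x^{2q-2}y^{-mp-2}+(1-q)\,x^{q-2}y^{-mp-1}\right]\\
&\le A^mmpq(mpq+1)\,y^{-mp-2\sigma},
\end{align*}
because $x\ge y^\sigma$ and both exponents of $x$ are negative. Since $mp+2\sigma=p\beta=p+1$, it follows from \eqref{zbar} that
$$
\partial_tw-\partial_{xx}(w^m)-\overline rw^\beta\ge\left[ApB-A^mmpq(mpq+1)-\overline rA^\beta\right]y^{-p-1}=0.
$$
Let $\psi:=\min(1,w)$ in this region and $\psi:=1$ elsewhere. This function is positive and locally Lipschitz, and $\psi(0,\cdot)\ge u_0$. Wherever $u>\psi$ we have $\psi=w<1$ and $f(w)\le\overline rw^\beta$. Proposition \ref{prop:comp} thus gives $u\le\psi$, whence
\begin{equation}\label{upper}
u(t,x)<\lambda\quad\text{for all }x>\left(Bt+x_2^q+(A/\lambda)^{\beta-1}\right)^\sigma.
\end{equation}
As $B^\sigma=\overline{z_0}$, this proves the upper bound. Finally, $E_\lambda(t)\neq\emptyset$ for large $t$, by \eqref{lower}, \eqref{upper} and continuity. \qed

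\section{Actual proof of the growth lemma}\label{s:actual}

\subsection{The comparison principle}

For completeness we include the usual $L^1$ argument, based on Kato's inequality (compare \cite{HP}).

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $D:=v^m-w^m$ and let $\Lambda$ be a Lipschitz constant of $F$. Take $J$ smooth and convex, vanishing on a neighborhood of $(-\infty,0]$, with $0\le J'\le1$. The two differential inequalities give
$$
J'(D)\,\partial_t(v-w)\le\partial_{xx}\big(J(D)\big)+\Lambda(v-w)_+\quad\text{a.e. in }(0,\tau)\times\R.
$$
Letting $J'$ increase to $\mathbf 1_{(0,+\infty)}$, we obtain $\partial_t(v-w)_+\le\partial_{xx}(D_+)+\Lambda(v-w)_+$ in the sense of distributions. Choose $0\le\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Since $D$ is bounded, the continuous function $M_R(t):=\int_\R(v-w)_+(t,x)\,\zeta(x/R)\,dx$ satisfies $M_R'\le C/R+\Lambda M_R$, with $C$ independent of $R$, and $M_R(0)=0$. Hence $M_R\le C\tau e^{\Lambda\tau}/R$, and we conclude by letting $R\to+\infty$.
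\end{proof}

\subsection{A slowly moving subsolution}

A wide enough bump is a strict stationary subsolution, so it remains a subsolution if we raise it and move it slowly. The use of such compactly supported barriers goes back to \cite{AW}.

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Let $\Phi(z):=\frac{1+2\cos z}3$ for $|z|\le\frac{2\pi}3$ and $\Phi(z):=0$ otherwise. Thus $0\le\Phi\le\Phi(0)=1$ and, wherever $\Phi>0$, we have $|\Phi'|\le1$ and $\Phi''=\frac13-\Phi$. Fix $L>0$ so large that
$$
F(s)\ge\frac{b^m}{L^2}\quad\text{whenever }\ \frac{a^m}6\le s^m\le b^m.
$$
Given $\tau>0$, define a Lipschitz function $v:[0,\tau]\times\R\to[0,b]$ by
$$
v^m(t,x):=h(t)\,\Phi\Big(\frac{x-\xi(t)}L\Big),
$$
where $h$ and $\xi$ are affine, with $h(0)=a^m$, $h(\tau)=b^m$, $\xi(0)=-3L$ and $\xi(\tau)=1$. Wherever $v>0$,
$$
\partial_{xx}(v^m)+F(v)=\frac1{L^2}\Big(\frac h3-v^m\Big)+F(v)\ge\frac{a^m}{6L^2}.
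$$
Indeed, this follows from $F\ge0$ if $v^m\le a^m/6$, and from the choice of $L$ otherwise. At the same points,
$$
\partial_tv=\frac{v^{1-m}}m\,\partial_t(v^m)\le\frac b{m\tau}\Big(4+\frac1L\Big).
$$
Therefore $\partial_tv\le\partial_{xx}(v^m)+F(v)$ in $\{v>0\}$ as soon as $\tau\ge T:=6b(4L^2+L)/(ma^m)$.

Now $v(0,\cdot)$ is at most $a$ and vanishes on $[0,+\infty)$, so $v(0,\cdot+d)\le U(0,\cdot)$ for every $d\ge0$. By Proposition \ref{prop:comp}, $U(\tau,1-d)\ge v(\tau,1)=b$ for all $\tau\ge T$ and $d\ge0$.
\end{proof}

The proof of Theorem \ref{th:main} is complete.

\section{A complement: matching the constants}\label{s:match}

In the proof of \cite{AG}, the constants $z_0$ and $\overline{z_0}$ are blow-up points of self-similar profiles, which suggests that they can be chosen equal when $r=\overline r$. This too can be obtained without the profiles, by an argument reminiscent of Fekete's lemma: in the first doubling step, we replace the bump by an actual solution.

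\begin{prop}[Matching constants]
There is $z_*=z_*(m,\beta)>0$ such that \eqref{levelset} holds with $z_0=z_*r^{\sigma-1/2}$ and, if $\alpha\ge\frac2{1-m}$, with $\overline{z_0}=z_*\overline r^{\,\sigma-1/2}$.
\end{prop}

\begin{proof}
Since $u(t/c,x/\sqrt c)$ solves \eqref{eq} with nonlinearity $f/c$, we may assume $r=1$ in the first assertion and $\overline r=1$ in the second. Consider all the solutions $\tilde u$ whose data $\tilde u_0$, $\tilde f$ satisfy our assumptions with $\alpha=\frac2{1-m}$ and $\overline r=1$, and write $\tilde E_\theta$ for their level sets. Define
$$
z_*:=\sup_{\tilde u,\ 0<\theta<1}\ \limsup_{t\to+\infty}\ t^{-\sigma}\max\tilde E_\theta(t).
$$
By Theorem \ref{th:main}, $0<z_*<+\infty$. The second assertion holds by definition.

For the first, let $r=1$ and fix $\tilde u$ and $\theta$. Choose $\ell>0$ such that $\tilde u_0(x)\le(\ell/x)^{\frac2{1-m}}$ for $x\ge\ell$. For small $\eta$, define $U$ by \eqref{scaling} with $t_0=0$ and $X=x_1$, so that $U\ge2$ for $t\ge T_0$, $x\le1$. Consider the classical separable solution of the fast diffusion equation, cut off on the left:
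$$
v(t,x):=\Big(\frac{\gamma t}{(\ell+x_+)^2}\Big)^{\frac1{1-m}},\qquad\gamma:=\frac{2m(1+m)}{1-m},\quad0\le t\le\frac{\ell^2}\gamma.
$$
It vanishes at $t=0$, is at most $1$, and solves $\partial_tv=\partial_{xx}(v^m)$ for $x>0$. Proposition \ref{prop:comp} with $F=0$ gives $v(t,x)\le U(T_0+t,x)$. Setting $T_1:=T_0+\ell^2/\gamma$, we deduce that $U(T_1,\cdot)\ge\tilde u_0(\cdot+d)$ for all $d\ge\ell$. Since $\tilde f(s)\le s^\beta$, Proposition \ref{prop:comp} with $F=\tilde f$ then gives $U(T_1+t,x)\ge\tilde u(t,x+d)$ for all $t\ge0$ and $d\ge\ell$.

Take $t_*$ large and $x_*:=\max\tilde E_\theta(t_*)$. We have just shown that
$$
u\big((T_1+t_*)\eta^{1-\beta},x\big)\ge\theta\eta\quad\text{for all }x\le x_1+(x_*-\ell)\eta^{-\frac{\beta-m}2}.
$$
By Lemma \ref{lem:doubling}, $u>\lambda$ on this half-line at time $t=(T_1+t_*+K\theta^{1-\beta})\eta^{1-\beta}+\tau_\lambda$. As this holds for every small $\eta$,
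$$
\liminf_{t\to+\infty}\ t^{-\sigma}\min E_\lambda(t)\ge\frac{x_*-\ell}{(T_1+t_*+K\theta^{1-\beta})^\sigma}.
$$
It remains to take the upper limit as $t_*\to+\infty$, and then the supremum over $\tilde u$ and $\theta$.
\end{proof}

\end{document}
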